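# Proof of Universal Parametric Correlations of Eigenfunctions in a Two-Dimensional Disordered Metal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that parametric correlations of eigenfunctions are universal in a two-dimensional disordered lattice model with broken time-reversal symmetry. The perturbation is a deterministic macroscopic potential, such as a step. After a scaling of the parameter, which we compute from the diffusion propagator, the joint law of any finite number of levels and overlaps converges to that of the gaussian unitary process.

---

Random matrix theory describes the levels of a disordered metal on the scale of their mean spacing [1]. For a fixed Hamiltonian this is now a theorem in several models. They include band matrices in one [2] and two [3] dimensions, and the weakly disordered Anderson model in dimension three and higher [4].

Less has been proved when the Hamiltonian depends on a parameter. Szafer, Simons and Altshuler found that level correlations become universal when the parameter is scaled by the RMS level velocity [5]. Alhassid and Attias proposed the same for eigenfunctions [6]. They derived the scaling for gaussian matrix processes and tested it numerically on a two-dimensional disordered lattice with a step potential. Related correlators were obtained by supersymmetry [7]. The closest rigorous results we know concern Wigner matrices, for which overlaps decay and spectra become independent beyond the parametric correlation scale [8]. They do not identify the law on that scale.

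Here we prove the universality of [6] for a two-dimensional disordered system with a step potential. The result covers whole distributions and any finite number of parameter values. We state the theorem, recall the published estimates for the unperturbed system, and give the proof in six steps.

Place $n=W^2$ orbitals on each site $a$ of the torus $\mathbb Z_L^2$. Let $N=nL^2$, and let $\Pi_a$ project on site $a$. The Hamiltonian $H$ is Hermitian, with independent centered gaussian entries that are complex off the diagonal. For orbitals $\alpha,\beta$ on sites $a,b$,

$$\mathbb E|H_{\alpha\beta}|^2=S_{ab}/n,\qquad S_{ab}=\tfrac15\,\mathbf 1(|a-b|\le1). \tag{1}$$

This is Wegner's orbital model, or the block band matrix of [3]. We fix $c>0$ and let $N\to\infty$ with $N^c\le W\le L$. The perturbation is $V=\sum_av_a\Pi_a$, with deterministic $v$ satisfying

$$|v_a|\le1,\qquad\sum_av_a=0,\qquad \mathcal G:=L^{-2}\langle v,(1-S)^{-1}v\rangle\ge cL^2. \tag{2}$$

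A step, with $v=\pm1$ on the two halves of the torus, has $\mathcal G\sim5L^2/48$.

Fix $E\in(-2,2)$. Let $\rho=\sqrt{4-E^2}/2\pi$ and $\Delta=1/N\rho$. The unfolded form of $H+x(\Delta/\sigma)V$ is

$$h(x)=h+xA,\qquad h=\frac{H-E}{\Delta},\qquad A=\frac V\sigma,\qquad \sigma^2=\frac{\mathcal G}{2\pi^2\rho^2N}. \tag{3}$$

Write $\epsilon_k(x),\psi_k(x)$ for its ordered levels and normalized eigenfunctions. Shift the labels by one $x$-independent integer so that $\epsilon_{-1}(0)<0\le\epsilon_0(0)$.

The reference is the gaussian unitary process (GUP) $h(x)=(\sqrt N/\pi)Y'+xY$. Here $Y,Y'$ are independent $N\times N$ GUE matrices with entries of unit variance.

**Theorem.** *Any finite collection of levels $\epsilon_k(x)$ and overlap products*

$$\langle\psi_{k_1}(x_1)|\psi_{k_2}(x_2)\rangle\langle\psi_{k_2}(x_2)|\psi_{k_3}(x_3)\rangle\cdots\langle\psi_{k_r}(x_r)|\psi_{k_1}(x_1)\rangle \tag{4}$$

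*converges jointly in law. The limit is the same as for the GUP, whatever $E$, $v$, $W$ and $L$. For continuous compactly supported $f$, the averages*

$$\mathbb E\sum_kf(\epsilon_k(x))\,|\langle\psi_k(x)|\psi_k(x')\rangle|^2,\qquad \mathbb E\sum_{k,l}f(\epsilon_k(x),\epsilon_l(x'))\,|\langle\psi_k(x)|\psi_l(x')\rangle|^2 \tag{5}$$

*also converge to their GUP limits, with or without the overlap factors.*

We add three comments. First, the averages (5) define the correlators $o$ and $\tilde o$ of [6]. Since the GUP has unit velocity variance, $x$ is their scaled parameter. Second, (3) is not a gaussian process of the kind used in [6], because $V$ is not random and $H$ couples only neighboring sites. Third, the theorem needs a growing number of orbitals and broken time-reversal symmetry. It does not cover the one-orbital Anderson model, the orthogonal class, or the signed projection correlator of [6].

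We now list the published input. Write $X\prec X'$ if $\mathbb P(|X|>N^\varepsilon X')\le N^{-D}$ for all $\varepsilon,D>0$ and large $N$. All our quantities have moments bounded by powers of $N$, so these exceptional events are negligible in expectations.

Let $m(z)$ be the Stieltjes transform of the semicircle law. Take $\operatorname{Re}z$ in a compact subset of $(-2,2)$ and $N^{-1+\varepsilon}\le\operatorname{Im}z\le1$. Put $\mathsf G=(H-z)^{-1}$ and $\mathcal M=\min(N\operatorname{Im}z,n)$. The local law and the quantum diffusion theorem of [3] state that

$$\mathsf G_{\alpha\beta}-m\delta_{\alpha\beta}\prec\mathcal M^{-1/2},\qquad n^{-1}\operatorname{Tr}\Pi_a\mathsf G-m\prec\mathcal M^{-1}, \tag{6}$$

$$n^{-2}\operatorname{Tr}\mathsf G\Pi_a\mathsf G^{\#}\Pi_b-n^{-1}\big[\zeta(1-\zeta S)^{-1}\big]_{ab}\prec\mathcal M^{-2}. \tag{7}$$

Here $(\mathsf G^\#,\zeta)$ is $(\mathsf G^*,|m|^2)$ or $(\mathsf G,m^2)$. The expectation of the left side of (7) is $\prec\mathcal M^{-3}$. Reference [3] also proves that the correlation functions of $h$ converge to those of the sine process.

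We also use the Wegner and Minami bounds for a fixed matrix plus independent GUE blocks [9]. Conditioning on the hopping terms, they give for the number $\mathcal N_I$ of levels of $h(x)$ in an interval $I$

$$\mathbb E\,\mathcal N_I(\mathcal N_I-1)\cdots(\mathcal N_I-j+1)\le(C|I|)^j. \tag{8}$$

Let $\|\cdot\|_s$ be the Schatten norms and $\|\cdot\|$ the operator norm, and let $\operatorname{av}$ denote the average over sites. Put

$$G(w)=(h-w)^{-1},\qquad T_y=(h^2+y^2)^{-1/4},\qquad T=T_1,\qquad \mu=m(E)/\rho,$$

$$D_a=L^2\Pi_a,\qquad X_a=\operatorname{Tr}D_aX,\qquad X_a^\circ=X_a-\operatorname{Tr}X.$$

Note that $\operatorname{Im}\mu=\pi$, $\|A\|\le C\sqrt n$ and $n/N\le1/n$.

The input has four consequences. By (6),

$$G(w)_a-\mu\prec1/\operatorname{Im}w\qquad(|w|\le Cn,\ \operatorname{Im}w\ge N^\varepsilon). \tag{9}$$

Next, $T_y^2\le C\sum_r\operatorname{Im}G(ir)+C/N$, where $r=2^ky\le\rho N$. By (6), $L^2\Pi_a\operatorname{Im}G(ir)\Pi_a$ has trace $\prec1$ and Hilbert–Schmidt norm $\prec\min(r,n)^{-1/2}$. Interpolation gives, for $1\le y\le n$,

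$$\|T_yD_aT_y\|_s\prec y^{-1+1/s}\ \ (1\le s\le2),\qquad \|T_y^2\|_s\prec y^{-1+1/s}\ \ (s\ge1). \tag{10}$$

Here and below, scales $y<N^\varepsilon$ are covered by $T_y^2\le N^\varepsilon T_{N^\varepsilon}^2$.

Let $U$ be a bounded site potential with mean zero, and let $P_r$ project on $|h|\le r$. For $r\le r'$,

$$\|P_rUP_{r'}\|_2^2\prec\min(r,\,1+r'^2/n).$$

The first bound comes from $\operatorname{Tr}P_r\prec r$. The second comes from (7), from $P_{r'}\le2r'\operatorname{Im}G(ir')$, and from the gap of order $L^{-2}$ of $1-S$. The minimum is at most $1+r'\sqrt{r/n}$. A dyadic sum therefore gives, uniformly in $U$,

$$\|T_yUT_y\|_2^2\prec\gamma(y)/y,\qquad\gamma(y)=\sqrt{y/n}+1/y. \tag{11}$$

Finally, in the eigenbasis of $h$ put $q_{ik}^2=\operatorname{av}_a|\langle\psi_i|D_a-1|\psi_k\rangle|^2$. Then

$$\mathcal Q:=\operatorname{av}_a\|T(D_a-1)T\|_2^2=\sum_{i,k}T_{ii}^2T_{kk}^2q_{ik}^2\quad\text{satisfies}\quad\mathbb E\mathcal Q\prec n^{-1/6}. \tag{12}$$

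To see this, take $r=n^{1/3}$. The terms with $|\epsilon_i|,|\epsilon_k|\le r$ have mean $\prec r^2/n+1/r$. This follows from the averaged form of (7), since $(1-S)^{-1}$ without its zero mode has entries $O(\log L)$. The other terms are at most $C\max_a\|T_rD_aT_r\|_2\|TD_aT\|_2\prec r^{-1/2}$.

**In the first step** we determine the size of the perturbation near $E$. We claim that

$$\|T_yAT_y\|_2\prec1,\qquad\|T_yAT_y\|_4\prec y^{-1/4}\qquad(1\le y\le n), \tag{13}$$

and that, for $G=G(iy)$ with $N^\varepsilon\le y\le n^{1/8}$,

$$|\operatorname{Tr}GA|+|\operatorname{Tr}GAGA|+|\operatorname{Tr}GAG^*A-2\pi^2|\prec y^{-1/4}. \tag{14}$$

The error in (7) is too large to give this directly. We propagate the estimates down from the Thouless scale $y\sim n$ by the method of characteristics [2,10]. Closing such flows with Schatten norms is an idea of Lai and Yang, described in [4].

Fix a small $\delta>0$. Put $\eta_0=nN^{-\delta}$ and take $N^\delta\le y\le\eta_0$. For $y>\eta_0$, (13) holds up to $N^{\delta}$ by (10) and $\|A\|\le C\sqrt n$.

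Let $H_u$ be the matrix Brownian motion with $H_1=H$. As $\eta$ decreases from $\eta_0$ to $y$, put

$$\tau=\frac{\eta-y}\pi,\qquad u=1-\frac\tau{N\rho^2},\qquad h_\eta=\frac{H_u-E}\Delta-\tau\operatorname{Re}\mu.$$

Thus $h_y=h$. Since $H_u$ has the law of $\sqrt uH$, estimates (9)–(11) hold for $h_\eta$. A polynomial net makes these bounds, and the martingale bounds below, simultaneous in all times and spectral parameters.

In this step only, $T=(h_\eta^2+\eta^2)^{-1/4}$ and $\theta_s=\|TAT\|_s$. We use resolvents $G=(h_\eta-\xi)^{-1}$ and their adjoints, with $\xi-i\eta$ constant in time and

$$|\operatorname{Re}\xi|\le\operatorname{Im}\xi,\qquad\eta/2\le\operatorname{Im}\xi\le C\eta_0.$$

Each has the form $T\tilde GT$ with $\|\tilde G\|\le C$. In the time $t=-\tau$, Itô's formula reads

$$dG=-G\,d\mathcal B\,G+G\mathcal EG\,dt,\qquad\mathcal E=\sum_{a,b}\Pi_aS_{ab}(G_b-\mu),\qquad\|\mathcal E\|\prec1/\eta.$$

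The noise has $\mathbb E|d\mathcal B_{\alpha\beta}|^2=L^2S_{ab}\,dt$.

We need two bounds for matrices $X=T\tilde XT$ and $X'=T\tilde X'T$. By (10), the quadratic variation of $\operatorname{Tr}X\,d\mathcal B$ grows at the rate

$$L^2\sum_{a,b}S_{ab}\|\Pi_aX\Pi_b\|_2^2\le\max_a\|TD_aT\|\,\|T\|^2\|\tilde X\|_2^2\prec\eta^{-3/2}\|\tilde X\|_2^2. \tag{15}$$

Also $\operatorname{Tr}(X\,d\mathcal B\,X'd\mathcal B)/dt=\operatorname{Tr}X\operatorname{Tr}X'+\operatorname{av}_a\sum_bS_{ab}X_a^\circ X_b'^\circ$. For $s=2,4$ and $1/s+1/s'=1$,

$$\Big|\operatorname{av}_a\sum_bS_{ab}X_a^\circ X_b'^\circ\Big|\le\max_a|X_a^\circ|\ \operatorname{av}_b|X_b'^\circ|\prec\frac{\gamma(\eta)^{1/4}}\eta\|\tilde X\|_s\|\tilde X'\|_{s'}. \tag{16}$$

Indeed, the maximum is $\prec\eta^{-1/s}\|\tilde X\|_s$ by (10). The average equals $\operatorname{Tr}UX'$ for a bounded mean-zero complex potential $U$. Moreover $\|TUT\|_s\prec\eta^{-1+1/s}\gamma^{1/s}$, by (11) and $\|TUT\|\le C/\eta$.

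Stop the flow when $\theta_2$ reaches $\Theta_2=N^\delta$ or $\theta_4$ reaches $\Theta_4=N^{2\delta}\eta^{-1/4}$. Initially $\theta_s\prec N^{\delta/2}\eta_0^{1/s-1/2}$, which is below these thresholds.

Consider $\operatorname{Tr}GA$ first. It starts $\prec\sqrt n/\eta_0$, by (9) and $\sum v_a=0$. Its drift is at most $C\|\mathcal E\|\|T^2\|_2\theta_2\prec N^\delta\eta^{-3/2}$. By (15), its martingale part is $\prec N^\delta\eta^{-1/4}$. Hence

$$\operatorname{Tr}GA\prec N^\delta\eta^{-1/4},\qquad\operatorname{Tr}G_1G_2A\prec N^\delta\eta^{-5/4}, \tag{17}$$

where $G_j$ is taken at $\pm i\eta_j$ with $\eta\le\eta_j\le2\eta_0$. For opposite signs the second bound follows from the resolvent identity. For equal signs it follows from Cauchy's estimate on discs of radius $\eta/2$.

Now consider $\operatorname{Tr}G_1A\cdots G_sA$ for $s=2,4$. Its martingale part is $\prec\eta^{-1/4}\Theta_s^s$. Its drift consists of the following terms.

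- Insertions of $\mathcal E$ are $\prec\eta^{-2}\Theta_s^s$.
- Each pair of resolvents cuts the trace into two chains $X,X'$. The part (16) is $\prec\gamma^{1/4}\eta^{-1}\Theta_s^s$.
- For $s=2$, (17) gives $\operatorname{Tr}X\operatorname{Tr}X'\prec\eta^{-5/2}\Theta_2^2$.
- For $s=4$, a cut into one and three factors $A$ gives $\operatorname{Tr}X\operatorname{Tr}X'\prec N^\delta\eta^{-5/4}\|T^2\|_4\Theta_4^3\prec\eta^{-7/4}\Theta_4^4$.
- For $s=4$, a cut into two and two gives $|\operatorname{Tr}X\operatorname{Tr}X'|\le C\eta^{-2}\Theta_2^4=CN^{-4\delta}\eta^{-1}\Theta_4^4$.

Integration shows that these traces stay $\prec N^{-\delta/8}\Theta_s^s$.

On $|h_\eta|\le\eta_0$ we have $T\le C\sum_k(\operatorname{Im}G(2^ki\eta))^{1/2}$, with $2^k\eta\le\eta_0$. Elsewhere $T\le\eta_0^{-1/2}$. The triangle inequality for Schatten norms gives

$$\theta_s\prec N^{-\delta/8s}\Theta_s+\|T\|_s\|A\|\eta_0^{-1/2}\prec N^{-\delta/32}\Theta_s.$$

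So the flow is not stopped, with high probability. Since $\delta$ is arbitrary, this proves (13) and the first bound in (14).

For the other two bounds, start at $\eta=n^{3/4}$. There (7) gives $\operatorname{Tr}GAGA\prec n^{-1/4}$ and

$$\operatorname{Tr}GAG^*A=\Delta^2N\mathcal G/\sigma^2+O_\prec(n^{-1/4})=2\pi^2+O_\prec(n^{-1/4}).$$

By the list above, both traces then change by $\prec n^{-1/32}+y^{-1/4}$. This proves (14).

**In the second step** we count levels without losing a factor $N^\varepsilon$. From now on $K=N^\vartheta$, with $\vartheta>0$ small. Exponents $C$ in $K^C$ will not depend on $\vartheta$.

Let $X(h)$ be a smooth matrix function. Put $J_{ij,kl}=\partial X_{ij}/\partial h_{kl}$ in the frozen eigenbasis of $h$, and $\operatorname{div}X=\sum J_{ij,ij}$. Gaussian integration by parts gives

$$\frac1{N\rho^2}\,\mathbb E\operatorname{Tr}(h+E/\Delta)X=\mathbb E\operatorname{div}X+\mathbb E\sum_{ijkl}J_{ij,kl}\Gamma_{ij,kl}, \tag{18}$$

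$$\Gamma_{ij,kl}=\operatorname{av}_a\sum_bS_{ab}\langle\psi_k|D_a-1|\psi_i\rangle\langle\psi_j|D_b-1|\psi_l\rangle,\qquad|\Gamma_{ij,kl}|\le q_{ik}q_{jl}.$$

Without $\Gamma$ this is the GUE identity. Removing such terms by quantum ergodicity follows [11], and the next estimate follows [12].

Take $w=u+iy$ with $|u|\le K$ and $1\le y\le K$. Put $G=G(w)$, $z=E+\Delta w$, $g=\rho\operatorname{Tr}G$ and $\mathcal P=g^2+zg+1$. For $X=G\bar{\mathcal P}$, (18) becomes

$$\mathbb E|\mathcal P|^2=-\rho^3\,\mathbb E\big[\overline{(2g+z)}\operatorname{Tr}GG^{*2}\big]+O_\prec\Big(K^C\,\mathbb E\big[\operatorname{av}_a|G_a^\circ|^2+\mathcal Q\big]\Big).$$

Write $G=G(ir)+(w-ir)GG(ir)$ with $r=n^{1/18}$. Then (9) and (10) give $\operatorname{av}_a|G_a^\circ|^2\prec r^{-2}+K^2r\mathcal Q$. By (12), the error is below $K^{-2}$ for small $\vartheta$.

Since $|\operatorname{Tr}GG^{*2}|\le C|g|/y^2$, the first term is at most $Cy^{-2}(1+\mathbb E|\mathcal P|)$. Hence $\mathbb E|\mathcal P|^2\le C/y^2$. The root of $\mathcal P$ other than $m(z)$ stays a fixed distance below the real axis, so

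$$\mathbb E|\operatorname{Tr}G-\mu|\le C/y.$$

Let $\mathcal N(u)$ be the signed number of levels between $0$ and $u$. For $|u|\ge1$, smooth it with the Poisson kernel of width $|u|^{1/2}$ and bound the smoothing error by (8). This gives $\mathbb E|\mathcal N(u)-u|\le C(1+|u|)^{2/3}$ for $|u|\le K$. Summing over the points $u=\pm k^{10}$ and $\pm K$, and using monotonicity between them, we obtain

$$\mathbb E\,\kappa_N\le C,\qquad\kappa_N=\sup_{|u|\le K}\frac{|\mathcal N(u)-u|}{(1+|u|)^{9/10}}. \tag{19}$$

**In the third step** we eliminate the distant levels. For a family $h(x)$ with resolvents $G(x,w)$, consider the observables

$$\operatorname{Tr}G(x_1,w_1)\cdots G(x_r,w_r)\ \ (r\ge2),\qquad\nu(x,w)=\operatorname{Tr}\big[\arg(h(x)-w)-\arg(h(0)-w)\big]. \tag{20}$$

The $w_j$ are fixed and nonreal, and $\operatorname{Im}w>0$ in $\nu$. Let $\Phi[h(x)]$ be a bounded smooth function of finitely many of these, with bounded derivatives. We will show that $\mathbb E\Phi$ has the same limit as for the GUP. The exponent $\vartheta$ is chosen after $\Phi$.

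Call a Hermitian perturbation $Z$ *tame* if $\|TZT\|_2\prec1$ and $\|T_yZT_y\|\prec y^{-1/50}$ for $1\le y\le K$. The resolvent of $h+Z$ then satisfies, for fixed nonreal $w$,

$$G_Z(w)=T\tilde GT,\qquad\|\tilde G\|\prec1. \tag{21}$$

Indeed, for $y=N^\varepsilon$ the Neumann series gives $\|T_y^{-1}G_Z(iy)T_y^{-1}\|\le2$. Now use

$$G_Z(w)=G_Z(iy)+(w-iy)G_Z(iy)^2+(w-iy)^2G_Z(iy)G_Z(w)G_Z(iy).$$

The gradients of (20) contain at least two resolvents, and $\|T^2\|_1\prec1$. So a tame change $\delta Z$ alters $\Phi$ by $\prec\|T\delta ZT\|$. The same holds within a spectral subspace of $h$.

Let $P=P_K$, $Q=1-P$ and $p=\operatorname{Tr}P$. On the range of $P$ define

$$M=PhP,\qquad B=PAP,\qquad R=PAQh^{-1}AP.$$

By (13), the matrices $A$, $B$ and $R$ are tame, and

$$\|B\|_2\prec K,\qquad\|B^2\|_2\prec K^{3/2},\qquad\|R\|_2\prec K^{1/2}. \tag{22}$$

Let $G^Q$ be the resolvent of $Qh(x)Q$ on the range of $Q$. By (13) at $y=K$ and a Neumann series, $G^Q-Qh^{-1}=T\,O_\prec(K^{-1/4})\,T$. The Schur complement formula gives

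$$PG(x,w)P=(M+xB-x^2R-Z'-w)^{-1},\qquad\|TZ'T\|_1\prec K^{-1/4}.$$

Also $\|QG(x,w)\|_2\prec\|QT\|_4\|T\|_4\prec K^{-1/4}$ by (21). Thus $G(x,w)$ is within $O_\prec(K^{-1/4})$, in Hilbert–Schmidt norm, of the resolvent of $M+xB-x^2R$. This controls the traces in (20).

For $\nu$, factor the determinant by blocks. The term $Z'$ changes the argument by $\prec K^{-1/4}$. The argument of the $Q$ block has $x$-derivative $\operatorname{Im}w\operatorname{Tr}AG^QG^{Q*}\prec K^{-1/2}$. Therefore

$$\Phi[h(x)]-\Phi[M+xB-x^2R]\prec K^{-1/4}. \tag{23}$$

**In the fourth step** we show that $B$ and $R$ may be rotated at random relative to $M$. Choose a smooth $f\ge0$, varying on the scale $1/K$, that equals $1$ within $1/K$ of $\pm K$ and vanishes beyond distance $2/K$. Put $\chi=\chi_0(\operatorname{Tr}f(h))$, where $\chi_0$ is a smooth cutoff with $\chi_0(0)=1$ and $\chi_0=0$ on $[\frac12,\infty)$. Then $P$ is smooth on the support of $\chi$, and $\mathbb E(1-\chi)\le C/K$ by (8).

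Let $\phi(M,B,R)$ be smooth and invariant under simultaneous conjugation. Suppose that it and its first two derivatives are bounded polynomially in $K$, $p$ and the norms of its arguments. Let $\bar\phi$ be its Haar average under $M\mapsto OMO^*$, $O\in SU(p)$. We claim that

$$\mathbb E\chi\phi=\mathbb E\chi\bar\phi+O(1/K). \tag{24}$$

Let $e$ run over an orthonormal basis of Hermitian $p\times p$ matrices. Let $\partial_e$ differentiate along $M\mapsto i[e,M]$, and put $\phi_t=\exp(t\sum_e\partial_e^2)\phi$. This averages $\phi$ over Brownian motion on $SU(p)$, so it preserves the bounds on $\phi$. Since $SU(p)$ has positive Ricci curvature, $\phi_K-\bar\phi$ is exponentially small in $K$ [13].

Apply (18) to

$$X=\chi\sum_e(\partial_e\phi_t)\,i[e,M],$$

extended by zero on the range of $Q$. Its diagonal in the eigenbasis vanishes, so the left side of (18) is zero.

To differentiate $X$, move the frame with the anti-Hermitian generator $\Omega$ given by $\Omega_{ki}=\delta h_{ki}/(\epsilon_i-\epsilon_k)$ for $i\in P$, $k\in Q$. In the moving frame,

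$$\delta M=P\delta hP,\qquad\delta A=[A,\Omega],\qquad\delta(Qh^{-1})=-Qh^{-1}\delta h\,h^{-1}Q.$$

The off-diagonal blocks of $\delta X$ are $[\Omega,X]$. Because $X_{ii}=0$, neither these blocks nor the derivative of $\chi$ contribute to the divergence. Each field $i[e,M]$ is divergence free, so $\operatorname{div}X=\chi\,\partial_t\phi_t$.

It remains to bound the $\Gamma$ term. On the support of $\chi$ we have $|\epsilon_i-\epsilon_k|^{-1}\le K^CT_{kk}^2$. Together with $\|TAT\|\prec1$, this bounds $\delta\chi$, $\delta M$, $\delta B$, $\delta R$, and hence $P\delta XP$, by $O_\prec(K^C)\|T\delta hT\|_2$. The Cauchy–Schwarz inequality gives

$$\sum_{i,j\in P}\sum_{k,l}|J_{ij,kl}|q_{ik}q_{jl}\prec K^C\max_{i\in P}\sum_kT_{kk}^2q_{ik}^2\prec K^C\mathcal Q.$$

The block $Q\delta XP$ contributes

$$\sum_{i,l\in P}X_{li}\sum_{k\in Q}\frac{\Gamma_{ki,kl}}{\epsilon_l-\epsilon_k}\prec K^C\max_{i,l\in P}q_{il}\ \max_a\operatorname{Tr}D_aT^2\prec K^C\mathcal Q^{1/2},$$

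and likewise for its adjoint. By (12), $\partial_t\mathbb E\chi\phi_t\prec K^Cn^{-1/12}$. Integrating over $0\le t\le K$ proves (24) for small $\vartheta$.

We use (24) also to evaluate the rotation invariants

$$b_0=\frac{\operatorname{Tr}B}p,\qquad s_0^2=\frac{\operatorname{Tr}(B-b_0)^2}{p^2-1},\qquad r_0=\frac{\operatorname{Tr}R}p.$$

Take $y=K^{1/4}$ and write $(M-iy)^{-1}=g_1+ig_2$ with Hermitian $g_1,g_2$. Define

$$F_1=\operatorname{Tr}g_2B,\qquad F_2=\operatorname{Tr}g_2Bg_2B-\pi^2,\qquad F_3=\operatorname{Tr}g_2(Bg_1B+R).$$

On the range of $Q$, both $\operatorname{Im}G(iy)$ and $|\operatorname{Re}G(iy)-h^{-1}|$ are at most $C(y/K)T_y^2$. So (13) and (14) give $F_j\prec K^{-1/16}$. For $F_1$ we use $\|QT_y^2\|_2\prec K^{-1/2}$.

Applying (24) to $F_j\bar F_j$ yields $\mathbb E\chi\bar F_j^2\le\mathbb E\chi F_j^2+O(1/K)\prec K^{-1/8}$. The averages are explicit. We have $\bar F_1=b_0\operatorname{Tr}g_2$, the average of $\operatorname{Tr}g_2R$ is $r_0\operatorname{Tr}g_2$, and

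$$\overline{\operatorname{Tr}g_2Bg_jB}=b_0^2\operatorname{Tr}g_2g_j+s_0^2\big(\operatorname{Tr}g_2\operatorname{Tr}g_j-p^{-1}\operatorname{Tr}g_2g_j\big).$$

By (19), $\operatorname{Tr}g_1$ and $\operatorname{Tr}g_2-\pi$ are $O(\kappa_Ny^{-1/10})$. Solving the three relations in turn, we find that with probability tending to one,

$$|b_0|+|s_0-1|+|r_0|\le K^{-1/50},\qquad K\le p\le3K. \tag{25}$$

**In the fifth step** we replace the rotated perturbation by a GUE matrix, using Stein's method on the unitary group [14]. Condition on an $H$ satisfying the preceding bounds, and let $O$ be Haar distributed.

By hypercontractivity [13], polynomials of bounded degree in $O,\bar O$, or in gaussian variables, have comparable $L^q$ norms for $1\le q<\infty$. Moment bounds for them therefore give $\prec$ bounds. Schur's lemma gives

$$\mathbb E\big|\operatorname{Tr}F(O^*XO-p^{-1}\operatorname{Tr}X)\big|^2\le\|F\|_2^2\|X\|_2^2/(p^2-1).$$

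Put $\tilde B=(O^*BO-b_0)/s_0$ and $D=\tilde B^2/p-1$. For fixed $F$, (22) implies

$$\operatorname{Tr}F\tilde B\prec\|F\|_2,\qquad\operatorname{Tr}FD\prec K^{-1/2}\|F\|_2,\qquad\operatorname{Tr}F(O^*RO-r_0)\prec K^{-1/2}\|F\|_2. \tag{26}$$

Taking matrix units for $F$ gives $\|T\tilde BT\|_2\prec1$, $\|TDT\|_2\prec K^{-1/2}$ and $\|TO^*ROT\|_2\prec K^{-1/50}$.

To see that $\tilde B$ is tame, expand $\mathbb E\operatorname{Tr}(T_y^2\tilde B)^4$ by Weingarten's formula [15]. Its coefficients are $O(p^{-4})$ for equal permutations and $O(p^{-5})$ otherwise. Since $\operatorname{Tr}\tilde B=0$, the only traces of $\tilde B$ that occur are $(\operatorname{Tr}\tilde B^2)^2\le p^4$ and $\operatorname{Tr}\tilde B^4\prec p^3$. So all terms are $\prec1/p$, except the leading pairings. Each of those contains a factor $\operatorname{Tr}T_y^{2k}\prec1/y$ with $k\ge2$. Hence $\|T_y\tilde BT_y\|_4\prec y^{-1/4}$ for $y\le K$.

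Wick's formula likewise shows that a $p\times p$ GUE matrix $Y$ with unit variances is tame. By (21) and (25), the rotated family may now be replaced by $M+x\tilde B$, at a cost $\prec K^{-1/50}$.

Put $Z=\sqrt t\,\tilde B+\sqrt{1-t}\,Y$, and regard $\Phi[M+xZ]$ as a function of $Z$. Rotation invariance of the law of $\tilde B$, together with $\sum_e[e,[e,\tilde B]]=2p\tilde B$, gives

$$\frac d{dt}\mathbb E\Phi=\frac12\,\mathbb E\sum_e\Big(\frac1{2p}\Phi''\big(i[e,\tilde B]\big)-\Phi''(e)\Big).$$

The quadratic form $\Phi''(X)$ is a finite sum, with bounded coefficients, of terms $\operatorname{Tr}C_1XC_2X$ and $\operatorname{Tr}C_1X\operatorname{Tr}C_2X$. Here $C_1,C_2$ are nonempty products of resolvents. Using $\sum_eeXe=\operatorname{Tr}X$, the sum over $e$ becomes, in the two cases,

$$\tfrac12(\operatorname{Tr}C_1\operatorname{Tr}DC_2+\operatorname{Tr}DC_1\operatorname{Tr}C_2)-p^{-1}\operatorname{Tr}\tilde BC_1\operatorname{Tr}\tilde BC_2,$$

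$$\tfrac12\operatorname{Tr}D(C_1C_2+C_2C_1)-p^{-1}\operatorname{Tr}\tilde BC_1\tilde BC_2.$$

Both are $\prec K^{-1/2}$. For products of two or more resolvents this follows from (21) and the weighted norms above. For a single resolvent, write $G=G_0-xG_0ZG$ with $G_0=(M-w)^{-1}$. Then apply (26) to the first term and $\|TZT\|_2\prec1$ to the second.

Combining this with (23) and (24), we obtain

$$\mathbb E\Phi[h(x)]=\mathbb E\Phi[M+xY]+o(1), \tag{27}$$

where $Y$ is independent of $M$.

**In the last step** we pass to the limit. Call a finite diagonal matrix $\Lambda$ $\kappa$-regular if its entries satisfy, for all $u\ge0$,

$$\#\{|\epsilon|\le u\}\le\kappa(1+u),\qquad\Big|\sum_{|\epsilon|\le u}\operatorname{sgn}\epsilon\Big|\le\kappa(1+u)^{9/10}.$$

Let $\Lambda_r$ be its restriction to $|\epsilon|\le r$. We claim that, for large $r$,

$$\big|\mathbb E\Phi[\Lambda+xY]-\mathbb E\Phi[\Lambda_r+xY]\big|\le C_\kappa r^{-1/10}. \tag{28}$$

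We first need moment bounds. Summation by parts gives $|\operatorname{Tr}(\Lambda-w)^{-1}|\le C_1$ when $\operatorname{Im}w\ge\max(1,|\operatorname{Re}w|)$, and likewise for every truncation.

Put $G=(\Lambda+xY-i\eta)^{-1}$, $g=\mathbb E\operatorname{Tr}G$ and $G_0=(\Lambda-i\eta-x^2g)^{-1}$. Integration by parts gives

$$g=\operatorname{Tr}G_0+x^2\,\mathbb E\big[(\operatorname{Tr}G-g)\operatorname{Tr}G_0G\big].$$

The Poincaré inequality gives $\operatorname{Var}\operatorname{Tr}G\le x^2|g|/\eta^3$. Hence $|g|\le C_1+C|g|\eta^{-5/2}$ as long as $x^2|g|\le\eta$. By continuity from $\eta=\infty$, we get $|g|\le2C_1$ at some fixed large $\eta$.

The $L^q$ Poincaré inequality gives $\|\operatorname{Tr}G-g\|_{L^q}\le C_q\||\operatorname{Tr}G|^{1/2}\|_{L^q}$. So all moments of $\operatorname{Tr}G$ and $\|G\|_2$ are bounded, independently of the dimension. The resolvent identity extends this to every fixed nonreal $w$.

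Now add one level $\epsilon$, with new gaussian column $\xi$ and diagonal entry $\xi_0$. The resolvent acquires the term

$$d^{-1}\binom{xG\xi}{-1}\binom{xG^*\xi}{-1}^{\!*},\qquad d=\epsilon-w+x\xi_0-x^2\xi^*G\xi,\qquad|d|\ge|\operatorname{Im}w|,$$

and the determinant is multiplied by $d$. The moment bounds give $d^{-1}=\epsilon^{-1}+O(\epsilon^{-2})$ in every $L^q$. They also justify expanding $\arg d$ to the same order.

Since $\mathbb E\xi\xi^*=1$, adding the level changes $\mathbb E\Phi$ as adding the scalar $-x^2/\epsilon$ to $\Lambda+xY$ does, up to $O(\epsilon^{-2})$. Remove the levels beyond $r$ in order of decreasing $|\epsilon|$. By regularity, $\sum\epsilon^{-2}\le C/r$ over these levels, and the accumulated shifts are $O(r^{-1/10})$. This proves (28).

By (19), $M$ is $\kappa$-regular with probability $1-O(1/\kappa)$. The unfolded GUE spectrum is also regular with tight $\kappa$: its mean density is even and bounded, and its counts have variance at most their mean. In both cases $\Lambda_r$ converges to the sine process on $[-r,r]$.

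Let $N\to\infty$, then $r\to\infty$, then $\kappa\to\infty$ in (27) and (28). The two averages of $\Phi$ converge to the same limit. The constant in (28) depends only on the chosen observables and on bounds for two derivatives of the test function, so (28) also gives tightness. Thus the observables (20) converge jointly in law to their GUP limits.

We finally recover the quantities in the theorem. By (8), $\operatorname{Tr}(1+h(x)^2)^{-1}$ is tight. For continuous compactly supported $f_j$, approximate $(1+\epsilon^2)f_j(\epsilon)$ uniformly by linear combinations of resolvents. This gives joint convergence of all traces

$$\operatorname{Tr}f_1(h(x_1))\cdots f_r(h(x_r)).$$

Levels do not merge in the limit, again by (8). Hence the levels and the products (4) converge as unlabeled families.

To match the labels, observe that $\pi\mathbf 1(\epsilon<0)+2\arg(\epsilon-i)-\arg(\epsilon-2i)$ is bounded, continuous away from $0$, and $O(|\epsilon|^{-3})$ at infinity. The difference between the numbers of negative levels of $h(x)$ and $h(0)$ is therefore a combination of $\nu(x,i)$, $\nu(x,2i)$ and linear statistics that converge jointly with them. This proves the convergence of the labeled quantities. The moment bounds (8) give uniform integrability and hence (5). ∎

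To summarize, a deterministic macroscopic potential acts on a narrow window of the spectrum of (1) like an independent GUE matrix, whose variance is fixed by diffusion. The parametric correlations of levels and overlaps are then those of the GUP, as Alhassid and Attias predicted.
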